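\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\RR{{\mathbb R}}
\newcommand\Sp{{\mathbb S}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cN{{\mathcal N}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\p{\partial}
\newcommand\ep{\varepsilon}
\newcommand\jp[1]{\langle #1\rangle}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[An entropy proof for the non-cutoff Boltzmann equation]
{An entropy proof of global existence and full regularity\\
for the Boltzmann equation without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Alexandre, Morimoto,
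Ukai, Xu and Yang: for Maxwellian molecules with a mild angular singularity,
a small Sobolev perturbation of an equilibrium in the whole space generates
a unique global solution of the Boltzmann equation, which is non-negative,
and smooth for positive time. One energy inequality, uniform in an angular
truncation, both damps large velocities and frequencies and yields the
smoothing. The part of the solution that it does not damp is bounded by the
relative entropy. No spectral gap, macro-micro decomposition or regularity
theorem is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the initial value problem
\begin{equation}\label{boltz}
\p_t f+v\cdot\nabla_x f=Q(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
for the phase space density $f(t,x,v)$ of a gas, with $x,v\in\RR^3$. For
molecules of Maxwellian type, Boltzmann's collision operator is
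\[
Q(f,g)=\int_{\RR^3}\int_{\Sp^2}b(\cos\theta)\,(f'_*g'-f_*g)\,d\sigma dv_*,
\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
Stars and primes indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
The cross-section $b\ge0$ vanishes for $\theta>\pi/2$ and is integrable away
from $\theta=0$. At that point it has a mild singularity: for some $K\ge1$
and all small $\theta$,
\begin{equation}\label{sing}
K^{-1}\theta^{-2-2s}\le b(\cos\theta)\le K\theta^{-2-2s},\qquad 0<s<\tfrac12 .
\end{equation}

Global solutions near equilibrium for this model were constructed, and shown
to be smooth, by Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY}.
Gressman and Strain \cite{GS} obtained global existence on the torus
independently, and general potentials are treated in \cite{GS,AMUXY-soft}.
The argument of \cite{AMUXY} draws on the coercivity estimates of
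\cite{ADVW,MS}, on Guo's macro-micro decomposition \cite{Guo04}, and on the
regularity theorem of \cite{AMUXY-reg}. It also requires a local existence
theory for the singular equation, and a bootstrap to reach the hypotheses of
that regularity theorem.

Parts of this scheme have since been shortened. Working with the Wiener
algebra in $x$, as in \cite{DLSS,DSU}, simplifies the energy estimates, but
the coercivity and trilinear bounds are taken from earlier work and the
macroscopic equations are still needed. Sharp smoothing for solutions of low
regularity is proved in \cite{CLX}. On the torus, Silvestre and Snelson
\cite{SS} deduce global existence quickly from local existence and two deep
results, the conditional regularity theorem of Imbert and Silvestre and the
convergence theorem of Desvillettes and Villani.

Our purpose is to prove the theorem of \cite{AMUXY} without any of these
tools. Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $m=\sqrt\mu$. By conservation
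of energy,
\[
\Gamma_0(f,g):=m^{-1}Q(mf,mg)=\iint b\,m_*(f'_*g'-f_*g)\,d\sigma dv_*,
\]
and $\Gamma_0(m,m)=0$. The substitution $f=\mu+mg$ turns \eqref{boltz} into
\begin{equation}\label{cauchy}
\p_tg+v\cdot\nabla_xg=\Gamma_0(m+g,m+g),\qquad g|_{t=0}=g_0 .
\end{equation}
Put $W^\ell=\jp v^\ell=(1+|v|^2)^{\ell/2}$ and
$\|g\|_{H^k_\ell}=\|W^\ell g\|_{H^k}$.

\begin{theo}\label{main}
Assume \eqref{sing}, and let $k>5/2$ and $\ell\ge1$ be real numbers. There
are $\delta_0,C_0>0$ with the following property. If
$\|g_0\|_{H^k_\ell(\RR^6)}\le\delta_0$ and $\mu+\sqrt\mu\,g_0\ge0$, then
\eqref{cauchy} has a solution
\[
g\in L^\infty([0,+\infty[\,;H^k_\ell(\RR^6)),\qquad
\|g(t)\|_{H^k_\ell}\le C_0\|g_0\|_{H^k_\ell}.
\]
For each $T>0$ it is the only solution in
$L^\infty([0,T];H^k_\ell(\RR^6))$. It satisfies
\[
\mu+\sqrt\mu\,g\ge0,\qquad g\in C^\infty(]0,+\infty[\,\times\RR^6).
\]
\end{theo}

Theorem 1.1 of \cite{AMUXY} is the case $k,\ell\ge3$. The equation is
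understood in the sense of distributions. By Lemma \ref{crude} below, a
solution in the stated class is Lipschitz in time with values in $L^2$, so
that the initial condition has a meaning. The uniqueness statement places no
condition on the size or the sign of the second solution.

The proof rests on three observations. First, the theorem asserts a uniform
bound and no decay. Once an energy estimate damps large velocities and large
frequencies, only the $L^2$ norm of $g$ over bounded velocities remains, and
the relative entropy controls it. Thus the null space and the spectral gap of
the linearized operator play no role. Second, if $f$ is orthogonal to $m$,
then $\Gamma_0(f,\cdot)$ is a sum of commutators with $v_j$ and $\p_{v_j}$.
The Fourier transform exchanges these two kinds of commutators, and the
trilinear estimate reduces to one application of the Cauchy--Schwarz
inequality. Third, all the estimates can be made after removing the angles
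$\theta<\ep$. The truncated equation is semilinear, so local existence and
positivity are elementary, and a single $L^2$ comparison gives both
convergence as $\ep\to0$ and uniqueness.

Several ingredients come from earlier work. Guo \cite{Guo10} used the entropy
inequality to close a global estimate near a Maxwellian in the cutoff case.
The closest precedent without cutoff is the energy-entropy method of He and
Jiang \cite{HJ} on the torus, where the remainder in an energy inequality is
bounded by the relative entropy and positivity comes from truncation.
Estimates near equilibrium that are uniform in the truncation, and the
comparison of the two equations, are due to He and Zhou \cite{HZ}. Our
non-isotropic norm is a variant of the one in \cite{AMUXY}. Bounds like those
of Section \ref{s2} are known \cite{AMUXY,AMUXY-soft,GS,HZ}; what we offer is
their short proofs. The Fourier invariance is a form of Bobylev's identity
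\cite{Bob}, and the link between Maxwellian molecules and the harmonic
oscillator is developed in \cite{LMPX,GLX}; see also \cite{Kar}. The bounded
factor in our Fourier multiplier follows the method of H\'erau and
Pravda-Starov \cite{HP}, see also \cite{Li}, and the factor whose order grows
with time comes from \cite{MUXY}. We use the Maxwellian form of the kernel
and the condition $s<1/2$ throughout, and make no claim about other kernels.

Sections \ref{s2} and \ref{s3} contain the estimates on the collision
operator. The truncated problem and its energy inequality are the subject of
Section \ref{s4}. Section \ref{s5} treats comparison, positivity and entropy,
and Section \ref{s6} treats smoothness. The proof of Theorem \ref{main} is
completed in Section \ref{s7}.

\section{The non-isotropic norm}\label{s2}

\subsection{Truncation and symmetries}

For $0<\ep\le1/2$, let $\Gamma_\ep$ be defined as $\Gamma_0$, with
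$b_\ep=b\,\mathbf 1_{\theta\ge\ep}$ in place of $b$. \emph{From now on
$\Gamma$ means $\Gamma_\ep$. Positive constants $c,C$ depend only on
$b,k,\ell$, and any further dependence, in particular on $\ep$, is shown by a
subscript.} We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the
scalar product of complex $L^2$.

The measure $d\lambda=b_\ep\,d\sigma dvdv_*$ and the angle $\theta$ are
invariant under the exchange of $(v,v_*)$ with $(v',v'_*)$, and under the
exchange of the two particles. With $\nu=\int b_\ep\,d\sigma$, this and the
Cauchy--Schwarz inequality give
\begin{equation}\label{gain}
\Gamma(f,g)=\Gamma^+(f,g)-\nu(f,m)g,\qquad
\|\Gamma^+(f,g)\|\le\nu\|f\|\,\|g\|,
\end{equation}
where $\Gamma^+(f,g)=\iint b_\ep m_*f'_*g'\,d\sigma dv_*$. For
$h\in L^2(\RR^3)$ define
\[
\cD(h)=-(\Gamma(m,h),h)=\frac12\int|m'_*h'-m_*h|^2d\lambda,\qquad
\tn h^2=\|h\|^2+\cD(h).
\]
For a function on $\RR^3\times\RR^3$, $\tn h^2$ denotes the integral of this
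quantity over the first variable. In any dimension we set
\[
\omega(y)=\min(\jp y,1/\ep)^s .
\]
By \eqref{sing}, for every $\vartheta>0$,
\begin{equation}\label{ang}
\int_{\theta<\vartheta}b\,\theta\,d\sigma\le C\vartheta^{1-2s},\qquad
c\vartheta^{-2s}-C\le\int_{\theta\ge\vartheta}b\,d\sigma\le C\vartheta^{-2s}.
\end{equation}
The choices $\vartheta=1/\jp v$ and $\vartheta=\ep$ show that
\begin{equation}\label{ang2}
\int b_\ep\min(1,\theta\jp v)\,d\sigma\le C\omega(v)^2 .
\end{equation}

The triangle $v,v',v_*$ has a right angle at $v'$ and the angle $\theta/2$ at
$v_*$. Hence $|v-v'|=\tan(\theta/2)|v'-v_*|\le\theta|z-v_*|$ for every $z$ on
the segment $[v,v']$. As $|z|+|v_*|\le\jp z\jp{v_*}$, we get
\begin{equation}\label{geom}
|v_*-v'_*|=|v-v'|\le\theta\jp z\jp{v_*},\qquad z\in[v,v'].
\end{equation}

We use the unitary Fourier transform
\[
\hat h(\xi)=(4\pi)^{-d/2}\int_{\RR^d}e^{-iv\cdot\xi/2}h(v)\,dv,
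\]
for which $\hat m=m$. It takes $\p_{v_j}$ to $i\xi_j/2$ and $v_j$ to
$2i\p_{\xi_j}$. Let $Z_j=v_j/2-\p_{v_j}$.

\begin{lemm}\label{sym}
For $f,g\in L^2(\RR^3)$ we have
$\widehat{\Gamma(f,g)}=\Gamma(\hat f,\hat g)$, and so $\tn{\hat g}=\tn g$.
For Schwartz functions,
\begin{equation}\label{ladder}
\Gamma(Z_jf,g)=Z_j\Gamma(f,g)-\Gamma(f,Z_jg).
\end{equation}
\end{lemm}

\begin{proof}
Write $(f\otimes g)(v,v_*)=f_*g$ and $A\Phi=\int b_\ep(\Phi'-\Phi)d\sigma$,
where $\Phi'=\Phi(v',v'_*)$. Then $A$ is bounded on $L^2(\RR^6)$ and
$(\Gamma(f,g),h)=(A(f\otimes g),m\otimes h)$. So it suffices to show that $A$
commutes with the Fourier transform of $\RR^6$.

In the orthogonal coordinates $y=(v+v_*)/\sqrt2$, $z=(v-v_*)/\sqrt2$, we have
$\Phi'=\Phi(y,|z|\sigma)$. The space $L^2(\RR^6)$ is the orthogonal sum of
the spaces $\cY_n$ spanned by the functions $\varphi(y,|z|)Y(z/|z|)$, with
$Y$ a spherical harmonic of degree $n$. By the Funk--Hecke formula, $A$ is a
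scalar on each $\cY_n$, and the Fourier transform maps each $\cY_n$ to itself
\cite[Chapter IV]{SW}. Therefore they commute.

Translation invariance gives $\p_{v_j}Q(F,G)=Q(\p_{v_j}F,G)+Q(F,\p_{v_j}G)$,
also for the kernel $b_\ep$. This is \eqref{ladder}, because
$\p_{v_j}(mf)=-mZ_jf$.
\end{proof}

The next lemma is a rough bound, which serves mainly to remove the
truncation.

\begin{lemm}\label{crude}
For $0\le\ep'\le\ep$ and $f,g\in H^1_1(\RR^3)$,
\begin{equation}\label{crude1}
\tn g\le C\|g\|_{H^1_1},\qquad
\|(\Gamma_\ep-\Gamma_{\ep'})(f,g)\|
\le C\ep^{1-2s}\|f\|_{H^1_1}\|g\|_{H^1_1}.
\end{equation}
For $g\in H^k_\ell(\RR^6)$ and $\phi=m+g$,
\begin{equation}\label{crude2}
\begin{gathered}
\sup_x\|g(x,\cdot)\|_{H^1_1}\le C\|g\|_{H^k_\ell},\\
\|(\Gamma_\ep-\Gamma_{\ep'})(\phi,\phi)\|
\le C\ep^{1-2s}(1+\|g\|_{H^k_\ell})^2 .
\end{gathered}
\end{equation}
\end{lemm}

\begin{proof}
By density and Fatou's lemma we may take $\Phi=f\otimes g$ smooth. For fixed
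$v+v_*$ and $|v-v_*|$, it is a function $\varphi$ of
$n=(v-v_*)/|v-v_*|$, with $|\nabla\varphi|\le|v-v_*||\nabla\Phi|$. Along the
arc $(n_\tau)_{0\le\tau\le1}$ from $n$ to $\sigma$,
\[
|\Phi'-\Phi|^2\le\theta^2\int_0^1|\nabla\varphi(n_\tau)|^2d\tau .
\]
Let $\beta(\theta)\ge0$. The image of the measure
$\beta\theta^2d\sigma dn$ under $(n,\sigma)\mapsto n_\tau$ is rotation
invariant, so it is $\int\beta\theta^2d\sigma$ times the surface measure.
Thus
\[
\iiint\beta|\Phi'-\Phi|^2d\sigma dvdv_*
\le C\|f\|_{H^1_1}^2\|g\|_{H^1_1}^2\int\beta\theta^2d\sigma .
\]
Taking $\beta=b_\ep$ and $f=m$ gives the first bound in \eqref{crude1}. For
the second take $\beta=\theta^{-1}b\,\mathbf 1_{\theta<\ep}$, and use
\eqref{ang} together with
\[
|(\Gamma_\ep-\Gamma_{\ep'})(f,g)|^2
\le\iint\beta\theta^2\mu_*\,d\sigma dv_*\iint\beta|\Phi'-\Phi|^2d\sigma dv_* .
\]
The first bound in \eqref{crude2} is the Sobolev embedding in $x$, as
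$k>5/2$. The second follows from it, from \eqref{crude1}, and from
$\Gamma_\ep(m,m)=\Gamma_{\ep'}(m,m)=0$.
\end{proof}

\subsection{Coercivity}

\begin{lemm}\label{coer}
For $h\in L^2(\RR^3)$, we have $\|\omega h\|+\|\omega\hat h\|\le C\tn h$.
\end{lemm}

\begin{proof}
By Lemma \ref{sym} it is enough to bound $\|\omega h\|$. For $R\ge2$ let
$\Omega$ be the set of collisions with $|v_*|\le1$ and $|v-v'|\ge R$. Then
\[
\int_\Omega\mu_*|h|^2d\lambda\le4\cD(h)+2\int_\Omega\mu'_*|h'|^2d\lambda .
\]
On $\Omega$, \eqref{geom} gives $|v'_*|\ge R-1$ and $\theta\jp{v'}\ge1$.
Exchanging primed and unprimed variables and using \eqref{ang2}, we see that
the last integral is at most $Ce^{-R}\|\omega h\|^2$.

On the other hand, $\Omega$ contains the collisions with $|v_*|\le1$ and
$\theta\jp v\ge8R$, since for them $|v-v_*|\ge\jp v/2$ and
$|v-v'|=|v-v_*|\sin(\theta/2)\ge\theta\jp v/8$. The lower bound in
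\eqref{ang}, with $\vartheta=\max(\ep,8R/\jp v)$, therefore gives
\[
cR^{-1}\|\omega h\|^2-C\|h\|^2\le4\cD(h)+Ce^{-R}\|\omega h\|^2 .
\]
It remains to fix $R$ large.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{tri}
For $f,g,h\in L^2(\RR^3)$,
\[
|(\Gamma(f,g),h)|\le C\|f\|\,\tn g\,\tn h .
\]
\end{prop}

\begin{proof}
For $f=m$ this is the Cauchy--Schwarz inequality for the form $\cD$. By
linearity and \eqref{gain}, we may then assume that $f,g,h$ are finite sums
of Hermite functions and that $f\perp m$.

The operator $\cN=\sum_jZ_jZ_j^*=-\Delta+|v|^2/4-3/2$ has the eigenvalues
$n=0,1,2,\dots$, and its kernel is spanned by $m$. The operators $Z_j$ and
$Z_j^*$ map the $n$-th eigenspace into the next and the previous one, with
norm at most $\sqrt{n+1}$. Since $v_j=Z_j+Z_j^*$ and $2\p_{v_j}=Z_j^*-Z_j$,
the functions $\psi_j=Z_j^*\cN^{-1}f$ satisfy
\begin{equation}\label{div}
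f=\sum_jZ_j\psi_j,\qquad
\|\jp v\psi_j\|+\|\jp\xi\hat\psi_j\|\le C\|f\| .
\end{equation}
Let $\cC_j(\psi,g)=v_j\Gamma(\psi,g)-\Gamma(\psi,v_jg)$. Lemma \ref{sym}
shows that
\begin{equation}\label{two}
(\Gamma(Z_j\psi,g),h)=\tfrac12(\cC_j(\psi,g),h)
-\tfrac i2(\cC_j(\hat\psi,\hat g),\hat h).
\end{equation}
By \eqref{geom} with $z=v$ and $z=v'$, and by
$|v_*-v'_*|\le\jp{v_*}\jp{v'_*}$,
\[
|v-v'|\le\jp{v_*}\jp{v'_*}\min(1,\theta\jp v)^{1/2}
\min(1,\theta\jp{v'})^{1/2}.
\]
Now $(\cC_j(\psi,g),h)=\int m_*(v_j-v'_j)\psi'_*g'\bar h\,d\lambda$. The
Cauchy--Schwarz inequality, the invariance of $d\lambda$ and \eqref{ang2}
yield
\begin{align*}
|(\cC_j(\psi,g),h)|^2
&\le\int\min(1,\theta\jp v)\jp{v_*}^2|\psi_*g|^2d\lambda
\int\min(1,\theta\jp v)\jp{v_*}^2\mu_*|h|^2d\lambda\\
&\le C\|\jp v\psi\|^2\|\omega g\|^2\|\omega h\|^2 .
\end{align*}
Apply this to both terms of \eqref{two}, and conclude by \eqref{div} and
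Lemma \ref{coer}.
\end{proof}

\section{Commutators and weights}\label{s3}

\subsection{Slowly varying weights}

A positive, locally Lipschitz function $w$ on $\RR^3$ will be called
\emph{$\kappa$-slow} if $|\nabla\log w(v)|\le\kappa/\jp v$. Sums and positive
multiples of $\kappa$-slow functions are $\kappa$-slow, and quotients are
$2\kappa$-slow. Because of Lemma \ref{sym}, the next statement applies to
Fourier multipliers as well as to weights.

\begin{lemm}\label{slow}
Let $w$ be $\kappa$-slow and $f,g,wg,h\in L^2(\RR^3)$. Then
\begin{align}
\|w\Gamma(f,g)-\Gamma(f,wg)\|&\le C_\kappa\|f\|\,\|wg\|,\label{c1}\\
|(w\Gamma(f,g),h)|&\le\|f\|\,\tn{wg}\,(C\tn h+C_\kappa\|h\|),\label{c2}\\
\tn{wg}&\le\|w\|_{L^\infty}(\tn g+C_\kappa\|g\|).\label{c3}
\end{align}
\end{lemm}

\begin{proof}
Integration along $[v,v']$ and \eqref{geom} give
$|\log w-\log w'|\le\kappa\theta\jp{v_*}$. As $|e^y-1|\le|y|e^{|y|}$ and $m$
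is Gaussian,
\begin{equation}\label{ratio}
m_*\big(|w/w'-1|+|w'/w-1|\big)\le C_\kappa\theta\,m_*^{1/2}.
\end{equation}
For a kernel $p(v,v_*,v')$ put
$\cK_p\Phi=\iint b_\ep\,p\,\Phi'\,d\sigma dv_*$. If
$|p|\le\theta m_*^{1/2}$, then
\begin{equation}\label{schur}
|(\cK_p\Phi,h)|^2\le\int\theta|\Phi'|^2d\lambda\int\theta\,m_*|h|^2d\lambda
\le C\|\Phi\|^2\|h\|^2 .
\end{equation}
The commutator in \eqref{c1} is $\cK_p(f\otimes wg)$ with $p=m_*(w/w'-1)$.
This proves \eqref{c1}, and \eqref{c2} follows by Proposition \ref{tri}.
Finally, \eqref{c3} follows from \eqref{ratio} and the triangle inequality in
$L^2(d\lambda)$, applied to
\[
m'_*w'g'-m_*wg=w'(m'_*g'-m_*g)+m_*(w'/w-1)wg. \qedhere
\]
\end{proof}

\begin{lemm}\label{sob}
For functions of $(x,v)\in\RR^6$,
\begin{align*}
\|W^\ell\Gamma(f,g)-\Gamma(f,W^\ell g)\|_{H^k}
&\le C\|f\|_{H^k}\|g\|_{H^k_\ell},\\
\|\Gamma(f,g)\|_{H^k_\ell}&\le C_\ep\|f\|_{H^k}\|g\|_{H^k_\ell}.
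\end{align*}
Both bounds remain true if one of $f,g$ is replaced by $m$, and its norm by
$1$.
\end{lemm}

\begin{proof}
Let $\tilde\p_j$ denote differentiation under a simultaneous translation of
all velocities in the $j$-th direction. Such translations preserve $\theta$,
so
\[
\p_{v_j}\cK_p\Phi=\cK_{\tilde\p_jp}\Phi+\cK_p\tilde\p_j\Phi .
\]
Suppose that $|\tilde\p^\alpha p|\le C_\alpha\theta m_*^{1/2}$ for all
$\alpha$. Then \eqref{schur} shows that $\cK_p$ is bounded from
$H^n(\RR^9_{x,v,v_*})$ to $H^n(\RR^6)$ for every integer $n\ge0$, and by
interpolation for $n=k$.

This applies to $p=m_*(e^L-1)$ with $L=\log W^\ell(v)-\log W^\ell(v')$.
Indeed $|\nabla\p^\alpha\log W^\ell(z)|\le C_\alpha/\jp z$, so that
$|\tilde\p^\alpha L|\le C_\alpha\theta\jp{v_*}$ by \eqref{geom}. With an
extra factor $1/\ep$ it applies also to $p=m_*$, the kernel of $\Gamma^+$,
since only $\theta\ge\ep$ matters. The map $\Phi\mapsto\int m_*\Phi\,dv_*$ in
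the loss term is bounded between the same spaces. With $h=W^\ell g$, we are
left with the product estimate
\[
\|f(x,v_*)h(x,v)\|_{H^k(\RR^9)}\le C\|f\|_{H^k}\|h\|_{H^k}.
\]
After a Fourier transform, it follows from Minkowski's and Young's
inequalities, since
$\jp{(\eta_1+\eta_2,\xi,\xi_*)}^k
\le C\jp{(\eta_1,\xi_*)}^k+C\jp{(\eta_2,\xi)}^k$ and, as $k>3/2$,
\begin{equation}\label{wiener}
\int\|\hat f(\eta,\cdot)\|\,d\eta\le C\|f\|_{H^k}.
\end{equation}
The product estimate is immediate when one factor is $m$ or $W^\ell m$.
\end{proof}

\subsection{A multiplier for the transport operator}

Let $\zeta=(\eta,\xi)$ be dual to $(x,v)$. Given $N\ge0$ and $T>0$, define
for $0\le t\le T$
\begin{equation}\label{M}
M=e^{a(\zeta)}\jp\zeta^k\omega(\zeta)^{Nt},\qquad
a=\frac{\eta\cdot\xi}{\jp\zeta\,r},\qquad r=(\jp\eta+|\xi|^2)^{1/2}.
\end{equation}
Note that $|a|\le1$. The factor $e^a$ will transfer damping from $\xi$ to
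$\eta$. We write $M_\eta(\xi)=M(t,\eta,\xi)$ and
\[
\kappa=3+k+N(1+T),
\]
so that $\kappa$ is independent of $T$ when $N=0$. By Lemma \ref{coer} we can
fix $\gamma\in\,]0,1/8]$, depending only on $b$, with
$\gamma\|\omega h\|^2\le\frac14\tn h^2$ on $L^2(\RR^3)$.

\begin{lemm}\label{mult}
Each $M_\eta$ is $\kappa$-slow, and
\begin{gather}
\jp\eta^k\le M_\eta(0)\le eM_\eta(\xi)
\le C_\kappa M_\eta(0)\jp\xi^\kappa,\label{m1}\\
M_\eta(\xi)\le e^3M_{\eta_1}(\xi)+C_\kappa M_{\eta-\eta_1}(0),\label{m2}\\
V:=(\p_t-\eta\cdot\nabla_\xi)\log M
\le C_\kappa-\tfrac\gamma2\omega(\zeta)+\gamma\omega(\xi)^2 .\label{m3}
\end{gather}
\end{lemm}

\begin{proof}
The function $P=e^{-a}M$ is radial and increasing in $\zeta$, with
$|\nabla\log P|\le(\kappa-3)/\jp\zeta$. In particular
$P(\tau\zeta)\le\tau^\kappa P(\zeta)$ for $\tau\ge1$. Moreover,
\[
\nabla_\xi a=\frac\eta{\jp\zeta r}-\frac{a\xi}{r^2}-\frac{a\xi}{\jp\zeta^2},
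\]
and each of these terms has length at most $1/\jp\xi$. Hence $M_\eta$ is
$\kappa$-slow, and \eqref{m1} follows because $a(\eta,0)=0$.

Write $\zeta=\zeta_1+\zeta_2$, with $\zeta_1=(\eta_1,\xi)$ and
$\zeta_2=(\eta-\eta_1,0)$. If $\kappa|\zeta_2|\le|\zeta_1|$, then
$P(\zeta)\le(1+1/\kappa)^\kappa P(\zeta_1)\le eP(\zeta_1)$. Otherwise
$P(\zeta)\le(1+\kappa)^\kappa P(\zeta_2)$. This proves \eqref{m2}.

The formula for $\nabla_\xi a$ also gives
\[
q:=1+\eta\cdot\nabla_\xi a
\ge\frac{|\eta|^2r^2-(\eta\cdot\xi)^2}{\jp\zeta r^3}
\ge\frac{|\eta|^2\jp\eta}{\jp\zeta r^3}\ge0 .
\]
If $|\xi|^2\ge\jp\eta$, then $\jp\zeta\le\jp\xi^2$, so
$\omega(\zeta)\le\omega(\xi)^2$. If $|\xi|^2\le\jp\eta$, then
$4q\ge|\eta|^2\jp\eta^{-3/2}\ge\jp\eta^{1/2}-1$, so
$\omega(\zeta)\le2\jp\eta^{1/2}\le8q+2$. In both cases
$q\ge\gamma(\omega(\zeta)-\omega(\xi)^2-2)$. Now \eqref{m3} follows from
$V\le N\log\omega(\zeta)-q+\kappa$ and
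$N\log\omega\le\frac\gamma2\omega+C_\kappa$.
\end{proof}

\section{The truncated problem}\label{s4}

\subsection{Local existence}

In the rest of the paper $g_0\in H^k_\ell(\RR^6)$ and $m+g_0\ge0$. We
approximate \eqref{cauchy} by
\begin{equation}\label{trunc}
\p_tg+v\cdot\nabla_xg=\Gamma_\ep(m+g,m+g),\qquad g|_{t=0}=(1-\ep)g_0 .
\end{equation}
The factor $1-\ep$ will keep the logarithm in the entropy finite.

The maps $g\mapsto g(x-tv,v)$ form a strongly continuous group on $H^k_\ell$.
By Lemma \ref{sob}, the right side of \eqref{trunc} is the sum of a bounded
linear and a bounded quadratic map of this space. Picard iteration in
Duhamel's formula therefore gives a unique maximal solution
\[
g\in C([0,T_\ep[\,;H^k_\ell)\cap C^1([0,T_\ep[\,;L^2),
\]
whose $H^k_\ell$ norm is unbounded if $T_\ep<\infty$. By the solution of
\eqref{trunc} on $[0,T]$ we mean this function, with $T<T_\ep$.

\subsection{The energy inequality}

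We need two versions of the same estimate: one with a velocity weight for
global existence, and one without it for smoothing. Suppose that
\[
\text{either}\quad j=\ell,\ N=0,\qquad\text{or}\quad j=0,\ N\ge0 .
\]
Taking the Fourier transform in $(x,v)$, set
\[
h=\widehat{W^jg},\qquad u=Mh,\qquad
\Lambda(t)=\int\tn{h(t,\eta,\cdot)}\,d\eta .
\]
The weight $\jp\eta^k/M_\eta$ is $\kappa$-slow and at most $e$. So \eqref{c3}
gives $\jp\eta^k\tn{h(\eta)}\le C_\kappa\tn{u(\eta)}$, whence
\begin{equation}\label{Lam}
\Lambda+\tn h\le C_\kappa\tn u .
\end{equation}

\begin{prop}\label{energy}
There is $\delta_1\in\,]0,1]$, independent of $\ep$, $N$ and $T$, with the
following property. If the solution of \eqref{trunc} satisfies
$\|g\|_{H^k_\ell}\le\delta_1$ on $[0,T]$, then $\|u\|^2$ is absolutely
continuous and
\begin{equation}\label{en1}
\frac d{dt}\|u\|^2+\frac12\tn u^2+\gamma\|\omega(\zeta)^{1/2}u\|^2
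\le C_\kappa(1+\Lambda^2)\|u\|^2 .
\end{equation}
When $N=0$, moreover,
\begin{equation}\label{en2}
\frac d{dt}\|u\|^2+\frac14\tn u^2+\gamma\|\omega(\zeta)^{1/2}u\|^2
\le C_1\|u\|^2,
\end{equation}
where $C_1$ depends only on $b,k,\ell$.
\end{prop}

\begin{proof}
By Lemma \ref{sym}, $(\p_t-\eta\cdot\nabla_\xi)h=F_1+F_2+F_3+F_4$, where
\begin{gather*}
F_1=\Gamma(m,h(\eta)),\qquad F_2=\Gamma(\hat g(\eta),\widehat{W^jm}),\\
F_3=(4\pi)^{-3/2}\int\Gamma(\hat g(\eta-\eta_1),h(\eta_1))\,d\eta_1,
\end{gather*}
and $F_4$ is the Fourier transform of the sum of the three commutators with
$W^j$. For fixed $\ep$, $M$ is comparable to $\jp\zeta^k$, so $u$ and the
$MF_i$ are continuous with values in $L^2$. The function $V$ is bounded above,
and is bounded on $|\eta|\le R$. We integrate the equation for $|u|^2$ along
the characteristics with $|\eta|\le R$, and let $R\to\infty$ by monotone
convergence. This shows that $\|u\|^2$ is absolutely continuous, with
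\[
\frac12\frac d{dt}\|u\|^2=\int V|u|^2d\zeta+\sum_{i=1}^4I_i,\qquad
I_i=\operatorname{Re}(MF_i,u).
\]
By \eqref{m3} and the choice of $\gamma$,
\[
\int V|u|^2d\zeta\le C_\kappa\|u\|^2
-\frac\gamma2\|\omega(\zeta)^{1/2}u\|^2+\frac14\tn u^2 .
\]

From \eqref{c1} we get $I_1\le-\tn u^2+C_\kappa\|u\|^2$. If $j=0$, then
$I_4=0$. If $j=\ell$, then $N=0$ and Lemma \ref{sob} gives
$I_4\le C\|u\|^2$. For the two other terms, observe that $W^j\ge1$ and
\eqref{m1} imply
\begin{equation}\label{first}
M_\eta(0)\|\hat g(\eta)\|\le M_\eta(0)\|h(\eta)\|\le e\|u(\eta)\| .
\end{equation}
Since $\widehat{W^jm}$ is a Schwartz function, \eqref{crude1} and Lemma
\ref{mult} give $\tn{M_\eta\widehat{W^jm}}\le C_\kappa M_\eta(0)$. Hence
$I_2\le C_\kappa\|u\|\,\tn u$ by \eqref{c2} and \eqref{first}.

To treat $I_3$, apply \eqref{c3} with $w$ equal to the left side of
\eqref{m2} divided by its right side. This weight is $2\kappa$-slow and at
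most $1$, so
\[
\tn{M_\eta h(\eta_1)}\le e^3\tn{u(\eta_1)}+C_\kappa\|u(\eta_1)\|
+C_\kappa M_{\eta-\eta_1}(0)\tn{h(\eta_1)} .
\]
Insert this in \eqref{c2} and apply Young's convolution inequality. We use
$\int\|\hat g(\eta)\|d\eta\le C\delta_1$, from \eqref{wiener}, for the first
two terms, and \eqref{first} for the third. The result is
\begin{align*}
I_3&\le\big(C\delta_1\tn u+C_\kappa(1+\Lambda)\|u\|\big)
\big(C\tn u+C_\kappa\|u\|\big)\\
&\le C\delta_1\tn u^2+C_\kappa(1+\Lambda)\|u\|\,\tn u .
\end{align*}
The coefficient of $\tn u^2$ does not depend on $\kappa$. We choose
$\delta_1$ to make it at most $1/4$, and obtain \eqref{en1} by adding the
estimates. When $N=0$, \eqref{Lam} gives
$\Lambda^2\|u\|^2\le C\delta_1^2\tn u^2$, and \eqref{en2} follows after a
further reduction of $\delta_1$.
\end{proof}

\section{Qualitative properties of the solutions}\label{s5}

\subsection{Comparison}

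The following estimate will give both convergence and uniqueness. Note that
\eqref{trunc} with the parameter $0$ is the problem \eqref{cauchy}.

\begin{prop}\label{comp}
There is $\delta_2\in\,]0,\delta_1]$, depending only on $b,k,\ell$, with the
following property. Let the solution $g$ of \eqref{trunc} satisfy
$\|g\|_{H^k_\ell}\le\delta_2$ on $[0,T]$. Let $\tilde g$ solve \eqref{trunc}
with a parameter $\ep'\in[0,\ep]$ in place of $\ep$, and let
$\|\tilde g\|_{L^\infty([0,T];H^k_\ell)}\le B$. Then
\[
\sup_{[0,T]}\|g-\tilde g\|\le C_{B,T}\,\ep^{1-2s}.
\]
\end{prop}

\begin{proof}
With $D=g-\tilde g$ and $\tilde\phi=m+\tilde g$, we have
\[
(\p_t+v\cdot\nabla_x)D=\Gamma(m,D)+\Gamma(g,D)+\Gamma(D,\tilde\phi)
+(\Gamma_\ep-\Gamma_{\ep'})(\tilde\phi,\tilde\phi).
\]
As $D$ is bounded in $H^1_1$ and $\p_tD$ in $L^2$, we may take the scalar
product with $D$. Lemma \ref{crude} gives $\sup_x\|g\|\le C\delta_2$ and
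$\sup_x\tn{\tilde\phi}\le C_B$, and it bounds the last term. By Proposition
\ref{tri},
\[
\frac12\frac d{dt}\|D\|^2+\tn D^2\le\|D\|^2+C\delta_2\tn D^2
+C_B\|D\|\,\tn D+C_B\ep^{1-2s}\|D\| .
\]
Choose $C\delta_2\le1/2$ and apply Gronwall's lemma, noting that
$\|D(0)\|\le C\ep$.
\end{proof}

\subsection{Non-negativity and entropy}

\begin{lemm}\label{pos}
For the solution of \eqref{trunc} on $[0,T]$ there is $\tau>0$, which may
depend on the solution, such that $m+g\ge\tau m$.
\end{lemm}

\begin{proof}
Let $\phi=m+g$ and $\phi_-=\max(-\phi,0)\le|g|$. The norm
$\|\phi(t,x,\cdot)\|$ is bounded on $[0,T]\times\RR^3$, and
\[
-\Gamma^+(\phi,\phi)\le\Gamma^+(\phi_-,|\phi|)+\Gamma^+(|\phi|,\phi_-).
\]
Multiply the equation by $-\phi_-$ and use \eqref{gain}. This gives
$\frac d{dt}\|\phi_-\|^2\le B\|\phi_-\|^2$ for some finite $B$, so
$\phi_-=0$. Consequently $\Gamma^+(\phi,\phi)\ge0$, and
$(\p_t+v\cdot\nabla_x)\phi\ge-B\phi$ after enlarging $B$. Since
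$\phi(0)\ge\ep m$, we conclude that $\phi\ge\ep e^{-BT}m$.
\end{proof}

\begin{prop}\label{entropy}
The solution of \eqref{trunc} satisfies, for every $\rho\ge1$,
\[
\iint_{\jp v\le\rho}g(t)^2dxdv\le4\|g_0\|^2+C_\rho\|g(t)\|_{H^1}^3 .
\]
\end{prop}

\begin{proof}
Let $\Psi(y)=(1+y)\log(1+y)-y$ for $y>-1$. Then $0\le\Psi(y)\le y^2$. Also
$\Psi(y)\ge y^2/4$ for $y\le1$, since $\Psi''\ge1/2$ there. Thus
$y^2\le4\Psi(y)+|y|^3$ for all $y>-1$, that is,
\[
g^2\le4\mu\Psi(g/m)+|g|^3/m .
\]
As $H^1(\RR^6)\subset L^3(\RR^6)$, it is enough to show that the relative
entropy $\cH(g)=\iint\mu\Psi(g/m)\,dxdv$, which is initially at most
$\|g_0\|^2$, does not increase.

Let $F=1+g/m$. By Lemma \ref{pos}, $F\ge\tau$, and $\Psi''\le1/\tau$ on the
corresponding range. Therefore $|m\log F|\le|g|/\tau$, and Taylor's formula
with $g\in C^1([0,T];L^2)$ gives $\frac d{dt}\cH(g)=(\p_tg,m\log F)$. The
transport term contributes $-\iint v\cdot\nabla_x(\mu\Psi(g/m))\,dxdv=0$. The
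collision integrals converge absolutely for almost every $x$, by
\eqref{gain}, and the two symmetries of $d\lambda$ give Boltzmann's
inequality
\[
(\Gamma(mF,mF),m\log F)_{L^2_v}
=-\frac14\int\mu\mu_*(F'F'_*-FF_*)\log\frac{F'F'_*}{FF_*}\,d\lambda\le0 .
\qedhere
\]
\end{proof}

\section{Regularity in all variables}\label{s6}

Since $\delta_1$ does not depend on $N$, derivatives of all orders in $(x,v)$
are gained at once.

\begin{theo}\label{smooth}
Suppose that for all small $\ep$ the solutions $g^\ep$ of \eqref{trunc}
satisfy $\|g^\ep\|_{H^k_\ell}\le\delta_1$ on $[0,T]$, and that they converge
in $C([0,T];L^2)$ to a solution $g$ of \eqref{cauchy}. Then
$g\in C^\infty(]0,T[\,\times\RR^6)$.
\end{theo}

\begin{proof}
We apply Proposition \ref{energy} to $g^\ep$ with $j=0$. For $N=0$,
\eqref{en2} and \eqref{Lam} give $\int_0^T\Lambda^2dt\le C_T$. The function
$\Lambda$ and the initial value of $u$ do not depend on $N$. So \eqref{en1}
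and Gronwall's lemma give $\|u(t)\|\le C_{N,T}$ for every $N$. Letting
$\ep\to0$, we obtain from Fatou's lemma
\[
\|\jp\zeta^{sNt}\hat g(t)\|\le C_{N,T},\qquad 0\le t\le T .
\]
By interpolation with $C([0,T];L^2)$, it follows that
$g\in C(]0,T[\,;H^n(\RR^6))$ for every $n$.

For the time derivatives we return to $f=\mu+mg$. Let $\cX$ be the Fr\'echet
space of functions $F(x,v)$ for which all $\jp v^n\p^\alpha_{x,v}F$ are
bounded. Then $f\in C(]0,T[\,;\cX)$, and $v\cdot\nabla_x$ is continuous on
$\cX$. Along the arc used in Lemma \ref{crude}, $|v|^2+|v_*|^2$ is constant.
Hence, for $F,G\in\cX$ and any $n$, the mean value theorem bounds
$|F'_*G'-F_*G|$ by $\theta(1+|v|^2+|v_*|^2)^{-n}$ times seminorms of $F$ and
$G$. Together with \eqref{ang} and the Leibniz rule for $Q$, this shows that
$Q:\cX\times\cX\to\cX$ is continuous. Equation \eqref{boltz} now gives
$f\in C^n(]0,T[\,;\cX)$ for all $n$, by induction. Thus $g=(f-\mu)/m$ is
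smooth.
\end{proof}

\section{Global existence}\label{s7}

\subsection{The uniform bound}

\begin{theo}\label{apriori}
There are $\delta_3\in\,]0,\delta_2]$, $\ep_0>0$ and $C_0\ge1$, depending
only on $b,k,\ell$, with the following property. If $\ep\le\ep_0$ and the
solution of \eqref{trunc} satisfies $\|g\|_{H^k_\ell}\le\delta_3$ on $[0,T]$,
then $\|g\|_{H^k_\ell}\le C_0\|g_0\|_{H^k_\ell}$ on $[0,T]$.
\end{theo}

\begin{proof}
Take $j=\ell$ and $N=0$, so that $\cE=\|u\|^2$ is comparable to
$\|g\|_{H^k_\ell}^2$, uniformly in $\ep$. Let $1\le R,\rho\le1/\ep$.
Splitting first at $\jp\zeta=R$ and then at $\jp v=\rho$, we find
\begin{align*}
\cE&\le R^{-s}\|\omega(\zeta)^{1/2}u\|^2+e^2R^{2k}\|W^\ell g\|^2,\\
\|W^\ell g\|^2&\le\rho^{-2s}\|\omega(v)W^\ell g\|^2
+\rho^{2\ell}\iint_{\jp v\le\rho}g^2dxdv .
\end{align*}
Lemmas \ref{coer} and \ref{sym} and \eqref{Lam} give
$\|\omega(v)W^\ell g\|\le C\tn h\le C\tn u$.

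Insert these bounds in the right side of \eqref{en2}. Fix $R$ with
$C_1R^{-s}\le\gamma$, then fix $\rho$ so large that the coefficient of
$\tn u^2$ on the right is at most $1/8$, and put $\ep_0=1/\max(2,R,\rho)$.
Since $\cE\le\tn u^2$, Proposition \ref{entropy} yields
\[
\frac{d\cE}{dt}+\frac18\cE\le C\iint_{\jp v\le\rho}g^2dxdv
\le C\|g_0\|^2+C\delta_3\cE .
\]
With $C\delta_3\le1/16$ we conclude that
$\cE(t)\le e^{-t/16}\cE(0)+C\|g_0\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\delta_0=\delta_3/(2C_0)$ and $\ep\le\ep_0$. By Theorem \ref{apriori},
as long as the $H^k_\ell$ norm of the solution $g^\ep$ of \eqref{trunc} is at
most $\delta_3$, it is at most $\delta_3/2$. By continuity, $T_\ep=\infty$
and
\[
\|g^\ep(t)\|_{H^k_\ell}\le C_0\|g_0\|_{H^k_\ell},\qquad t\ge0 .
\]
By Proposition \ref{comp}, $g^\ep$ converges as $\ep\to0$ in $C([0,T];L^2)$,
for every $T$. The limit $g$ obeys the same $H^k_\ell$ bound, by weak lower
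semicontinuity. It satisfies $g(0)=g_0$, and $m+g\ge0$ by Lemma \ref{pos}.

Let $\phi^\ep=m+g^\ep$ and $\phi=m+g$. For $\ep\le\ep_1\le1/2$, compare both
$\Gamma_\ep$ and $\Gamma_0$ with $\Gamma_{\ep_1}$. Then \eqref{crude2} and
\eqref{gain} give
\[
\|\Gamma_\ep(\phi^\ep,\phi^\ep)-\Gamma_0(\phi,\phi)\|
\le C\ep_1^{1-2s}+C_{\ep_1}\|g^\ep-g\| .
\]
Letting $\ep\to0$ and then $\ep_1\to0$, we see that $g$ solves
\eqref{cauchy}. It is smooth for $t>0$ by Theorem \ref{smooth}.

Finally, let $\tilde g\in L^\infty([0,T];H^k_\ell)$ be any solution of
\eqref{cauchy}. Proposition \ref{comp} with $\ep'=0$ shows that
$g^\ep\to\tilde g$. Hence $\tilde g=g$ on $[0,T]$. \qed

\end{document}
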